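\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{qn}[thm]{Question}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\bo}{\mathrm{box}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The maximum boxicity of graphs with no $K_t$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
We prove that the maximum boxicity of a graph with no $K_t$-minor is
$\Theta(t\log t)$. The previous bounds were $O(t^2\log t)$ and
$\Omega(t\sqrt{\log t})$. The same estimate holds for the dimension of
posets whose comparability graph has no $K_t$-minor.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{boxicity} $\bo(G)$ of a graph $G$, defined by
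Roberts~\cite{Rob69}, is the least number of interval graphs on $V(G)$
whose edge sets intersect in exactly $E(G)$.

\smallskip

Planar graphs have boxicity at most three~\cite{Tho86}, and Esperet and
Joret~\cite{EJ13} showed that boxicity is bounded in every proper
minor-closed class. For graphs with no $K_t$-minor, Esperet and
Wiechert~\cite{EW18} obtained the bound $O(t^2\log t)$, which has
remained the best known (see~\cite{IKL26}). The lower bound
$\Omega(t\sqrt{\log t})$ comes from~\cite{Esp16}. Scott and
Wood~\cite{SW20} asked for the true value. We determine it up to a
constant factor.

\begin{thm}\label{thm:main}
There are constants $c,C>0$ such that for every $t\ge3$, the maximum
boxicity of a $K_t$-minor-free graph lies between $c\,t\log t$ and
$C\,t\log t$.
\end{thm}

Interval graphs are circular-arc graphs, so Theorem~\ref{thm:main} also
improves the bound $\frac{15}{2}t^2$ proved in~\cite{EW18} for
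intersections of circular-arc graphs.

\medskip

The \emph{dimension} $\dim(\cP)$ of a poset $\cP$ is the least number of
linear extensions whose intersection is $\cP$. By a theorem of Adiga,
Bhowmick and Chandran~\cite{ABC11}, it is at most twice the boxicity of
the comparability graph of $\cP$. Our lower bound comes from posets, so
we obtain the following.

\begin{thm}\label{thm:dim}
The maximum dimension of a poset whose comparability graph has no
$K_t$-minor is $\Theta(t\log t)$.
\end{thm}

Similarly, the adjacency poset of a graph $G$ has dimension at most
$2\,\bo(G)+\chi(G)+4$~\cite{EJ13}. This is $O(t\log t)$ when $G$ has no
$K_t$-minor.

\medskip

It was recently proved that graphs of maximum degree $\Delta$ have
boxicity $O(\Delta\log\Delta)$~\cite{GMNS26}, and $O(k\log\Delta)$ if
they are also $k$-degenerate~\cite{MM26}. In our setting the degrees are
unbounded. Moreover, the degeneracy can be of order $t\sqrt{\log t}$, so
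even a bound of the form $O(k\log t)$ would not be optimal. We therefore
delete small sets with few neighbors, instead of single vertices of low
degree. Most of the paper is devoted to finding such sets.

One consequence may be of independent interest. B\"ohme, Kawarabayashi,
Maharry and Mohar~\cite{BKMM09} proved that $K_t$-minor-free graphs whose
connectivity is a large multiple of $t$ have bounded order. We give an
almost linear bound.

\begin{thm}\label{thm:conn}
For every $\eps>0$ there is $\lambda$ such that for all large $t$, every
$\lambda t$-connected graph with no $K_t$-minor has at most
$t\exp(\log^\eps t)$ vertices.
\end{thm}

\section{Linear orders}\label{sec:orders}

Logarithms are natural. It suffices to prove Theorems~\ref{thm:main}
and~\ref{thm:dim} for large $t$, and we assume throughout that $t$ is
large enough. For a set $X$ of vertices, $N(X)$ is the set of vertices
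outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Put
\[
\mu=(\log t)^{1/10000}\qquad\text{and}\qquad M=\frac{t\log t}{\mu}.
\]
In this section we deduce the upper bound from the next two results,
which are proved in Sections~\ref{sec:cluster} and~\ref{sec:block},
respectively.

\begin{thm}\label{thm:cluster}
For every $\eps>0$ there is $\lambda$ such that the following holds for
all large $t$. Let $G$ be a nonempty graph with no $K_t$-minor, and let
$Z_0\subseteq V(G)$ with $|Z_0|\le|V(G)|/t$. Then there is a nonempty set
$X\subseteq V(G)\setminus Z_0$ with $|X|\le t\exp(\log^\eps t)$ and
$|N(X)|<\lambda t$.
\end{thm}

\begin{thm}\label{thm:block}
There is $\lambda$ such that the following holds for all large $t$. Let
$G$ have no $K_t$-minor, and let $Y_0$ be a set of at least $t$ vertices
of degree at least $\lambda t$, with $|N(Y_0)|\le M$. Then $Y_0$ contains
a set $Y$ with $t\le|Y|\le\lambda t\log t$ and $|N(Y)|\le\lambda M$.
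\end{thm}

If $G$ is $\lambda t$-connected, the set $X$ of Theorem~\ref{thm:cluster}
satisfies $N[X]=V(G)$. Using $\eps/2$ in place of $\eps$ gives
Theorem~\ref{thm:conn}.

\smallskip

Say that a linear order $\sigma$ on $V(G)$ \emph{resolves} a non-edge
$uv$ if one of its ends precedes the whole closed neighborhood of the
other. The intervals $[\min_{w\in N[v]}\sigma(w),\sigma(v)]$, $v\in V(G)$,
define a supergraph of $G$ that omits all the resolved non-edges. So
$\bo(G)\le d$ whenever $d$ orders resolve all the non-edges. This
viewpoint is standard, see~\cite{FK86,ACM14}. Most of our orders come
from the following greedy variant of the random constructions of these
papers.

\begin{lem}\label{lem:greedy}
Let $(V,<)$ be a finite linearly ordered set, and let $k\ge1$ and
$q\ge2$. Suppose that each $u\in V$ is given at most $q$ sets, each
consisting of at most $k$ elements smaller than $u$. Then there are
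$O(k\log q)$ subsets of $V$ such that for each $u$ and each set $E$ given
to $u$, one of them contains $u$ and is disjoint from $E$.
\end{lem}

\begin{proof}
Take $s=\lfloor\log_2q\rfloor+1$ groups, each of $\lceil2k\rceil$
initially empty sets. In increasing order, each element joins one set in
each group. When $u$ is considered, a set $E$ given to $u$ meets at most
half of the sets of each group. If $u$ chooses at random, all its choices
meet $E$ with probability at most $2^{-s}<1/q$. So some choice works for
all the sets $E$.
\end{proof}

The next lemma resolves the non-edges whose ends are far apart. It uses
the decomposition into shortest paths of Van den Heuvel, Ossona de
Mendez, Quiroz, Rabinovich and Siebertz~\cite{HOQRS17}.

\begin{lem}\label{lem:far}
If $G$ has no $K_t$-minor, there are sets $\Gamma(v)$, $v\in V(G)$, each
of at most $3t^2$ vertices, with the following properties.
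\begin{enumerate}
\item There are $2t-1$ orders that resolve all the non-edges $uv$ with
$u\notin\Gamma(v)$ and $v\notin\Gamma(u)$.
\item Let $F$ be the graph joining distinct vertices $u,w$ whenever
$u\in\Gamma(v)$ and $w\in N(v)$ for some $v$. Then every subgraph of $F$
has average degree at most $20t^4$.
\end{enumerate}
\end{lem}

\begin{proof}
We partition $V(G)$ into connected parts $P_1,P_2,\ldots$ as follows. Let
$G_i$ be a component of $G-(P_1\cup\dots\cup P_{i-1})$. Choose a root in
$G_i$, and let $d_i$ be the distance from the root in $G_i$. The part
$P_i$ consists of the root and, for each earlier part adjacent to $G_i$,
a shortest path in $G_i$ from the root to a neighbor of that part. By
induction, the earlier parts adjacent to $G_i$ are pairwise adjacent, so
there are at most $t-2$ of them. In particular, $d_i$ takes each value at
most $t$ times on $P_i$.

Let $\Gamma(v)$ be the union of the sets
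$\{u\in P_i:|d_i(u)-d_i(v)|\le1\}$, over all $i$ such that $v\in G_i$ and
$N[v]$ meets $P_i$. Then $|\Gamma(v)|\le3t^2$, and $\Gamma(v)$ contains
all the neighbors of $v$ in its own part and in earlier parts.

(1) The parts form a rooted forest, in which the descendants of $P_i$ are
the parts contained in $G_i$. Adjacent parts are comparable in this
forest. Hence listing the parts in postorder resolves all the non-edges
between incomparable parts.

Now color the parts with $t-1$ colors, so that each $P_i$ differs from
the earlier parts adjacent to $G_i$. For each color we take two orders.
Both begin with the parts of this color, by increasing index. Each such
part $P_i$ is sorted by increasing $d_i$ in the first order and by
decreasing $d_i$ in the second. Consider a non-edge $uv$ with $u\in P_i$,
$v\in G_i$ and $u\notin\Gamma(v)$. In the two orders for the color of
$P_i$, a vertex of $N[v]$ can precede $u$ only if it lies in $P_i$. If
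$N[v]$ meets $P_i$, then $|d_i(u)-d_i(v)|\ge2$, so $d_i-d_i(u)$ is
nonzero and of constant sign on $N[v]\cap P_i$. Thus one of the two
orders resolves $uv$.

(2) Let $u\in\Gamma(v)$ and $w\in N(v)$. If $w$ is in a later part than
$v$, then $v\in\Gamma(w)$, and given $w$ there are at most $9t^4$
possibilities for $u$. Otherwise $u,w\in\Gamma(v)$. Write
$\{u,w\}=\{x,z\}$ with $x\in P_i$, $z\in P_j$ and $j\le i$, and take
$x'\in N[v]\cap P_i$. Then $|d_i(x')-d_i(x)|\le2$, the part $P_j$ is
either $P_i$ or adjacent to $G_i$, and $|d_j(z)-d_j(x')|\le2$. So given
$x$ there are at most $5t\cdot t\cdot5t$ possibilities for $z$. It
follows that $F$ has an orientation with out-degrees at most $10t^4$.
\end{proof}

We also need to control pairs with many common neighbors. Recall that
graphs with no $K_t$-minor have average degree
$O(t\sqrt{\log t})$~\cite{Kos84,Tho84}.

\begin{lem}\label{lem:heavy}
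If $G$ has no $K_t$-minor, then $\bo(G)\le\bo(G_1)+\bo(G_2)+\bo(G_3)$ for
some induced subgraphs $G_1,G_2,G_3$ with the following property. Each
$G_i$ is a spanning subgraph of a $K_t$-minor-free graph $H_i$, in which
every pair of vertices with more than $t^5$ common neighbors in $G_i$ is
an edge.
\end{lem}

\begin{proof}
Order $V(G)$ so that each vertex has at most $t^2$ earlier neighbors.
Call a pair \emph{popular} if it has more than $t^5$ common neighbors. At
least $3t^4$ of these come after both vertices of the pair, and each
vertex is such a later common neighbor of at most $t^4$ pairs. By Hall's
theorem, we can assign to the popular pairs pairwise disjoint triples of
common neighbors. Partition $V(G)$ into $V_1,V_2,V_3$ so that each triple
meets each class, and let $G_i=G-V_i$.

Adding the popular pairs of $V(G_i)$ to $G_i$ yields a minor $H_i$ of
$G$, since each pair has its own common neighbor in $V_i$. Any two
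vertices of $G$ lie in a common $G_i$. So the inequality follows by
adding the vertices of $V_i$, as universal vertices, to the interval
graphs representing $G_i$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:heavy}, we may assume that $G$ is a spanning subgraph
of a $K_t$-minor-free graph $H$, and that vertices non-adjacent in $H$
have at most $t^5$ common neighbors in $G$. Let $\Gamma$ and $F$ be given
by Lemma~\ref{lem:far} for $G$. Let $\lambda$ be large enough for
Theorem~\ref{thm:block}, and for Theorem~\ref{thm:cluster} with
$\eps=1/10000$.

We delete the vertices of $H$ in rounds. Let $U$ be the set of remaining
vertices. At most $|U|/t$ vertices have degree more than $t^6$ in $F[U]$.
Theorem~\ref{thm:cluster} gives a set $X$ avoiding them, with
$|X|\le te^\mu$ and with fewer than $\lambda t$ neighbors in $H[U]$. We
call $X$ a \emph{cluster}, and delete it \emph{block} by block. If some
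remaining vertex of $X$ has degree less than $(\lambda+1)t$ in what
remains of $H$, it forms the next block, which is said to be
\emph{trivial}. Otherwise at least $t$ vertices of $X$ remain, and
Theorem~\ref{thm:block} provides the next block. A cluster contains at
most $e^\mu$ nontrivial blocks.

Let $<$ be the reverse of the order of deletion, so that blocks and
clusters are intervals. Each vertex has at most $t^6$ smaller neighbors
in $F$. For a block or cluster $Y$, let $N^-(Y)$ be the set of its
neighbors in $H$ that precede it. For vertices $u,w$, with $w$ in the
block $Y$, put
\[
E(u,w)=\{z\in Y\cup N^-(Y):z<u\}.
\]
Let $\Omega_u$ consist of $u$, the set $\Gamma(u)$, the smaller
$F$-neighbors of $u$, and the common $G$-neighbors of any two smaller
$F$-neighbors of $u$ that are non-adjacent in $H$. Then
$|\Omega_u|\le t^{18}$.

By Lemma~\ref{lem:far}, it remains to resolve the non-edges $uv$ of $G$
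such that $u<v$, and $u\in\Gamma(v)$ or $v\in\Gamma(u)$. Fix such a
non-edge and let $E=\{z\in N_G(v):z<u\}$. We claim that
$E\subseteq E(u,w)$ for some $w\in\Omega_u$. If $v\in\Omega_u$, take
$w=v$. Otherwise $u\in\Gamma(v)$, so $E$ consists of smaller
$F$-neighbors of $u$, and $E$ is a clique of $H$ because
$v\notin\Omega_u$. Then take $w=\max E$, or $w=u$ if $E$ is empty.

If a set $S$ contains $u$ and is disjoint from $E$, then $uv$ is resolved
by the order that lists $S$ and then its complement, both according
to~$<$. So it suffices to find $O(t\log t)$ sets such that for all $u$
and all $w\in\Omega_u$, one of them contains $u$ and is disjoint from
$E(u,w)$. Let $X$ and $Y$ be the cluster and the block of $w$. We apply
Lemma~\ref{lem:greedy} once for each of the following cases.

\begin{itemize}
\item $Y$ is trivial, or $X$ comes after $u$. Then
$|E(u,w)|\le(\lambda+1)t$. We take $k=(\lambda+1)t$ and $q=t^{18}$.
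\item $X$ comes before $u$. Then $E(u,w)\subseteq X\cup N^-(X)$ meets at
most $\lambda t+1$ clusters, all before the cluster of $u$. We apply the
lemma to the ordered set of clusters, with $k=\lambda t+1$ and
$q=t^{20}$, and replace each resulting set of clusters by its union.
\item $u\in X$, and $Y$ is nontrivial and comes after $u$. Then
$E(u,w)\subseteq N^-(Y)$. We take $k=\lambda M$ and $q=e^\mu$.
\item $u\in X$, and $Y$ is nontrivial and comes before $u$. Then
$Y\cup N^-(Y)$ meets at most $\lambda M+1$ blocks, all before the block
of $u$. We apply the lemma to the ordered set of blocks, with
$k=\lambda M+1$ and $q=e^\mu$, and again take unions.
\item $Y$ is nontrivial and contains $u$. Then $E(u,w)=E(u,u)$. We take
$k=2\lambda t\log t$ and $q=2$.
\end{itemize}
Since $M\mu=t\log t$, each case requires $O(t\log t)$ sets.
\end{proof}

\section{Separators}\label{sec:sep}

A \emph{separation} of a graph is a partition of its vertex set into a
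\emph{separator} and two \emph{sides}, with no edge between the sides.
Its \emph{order} is the size of the separator. We will often use the
following fact, which is proved by choosing elements greedily.
\begin{equation}\label{eq:hit}
\parbox{0.85\textwidth}{Given $q\ge1$ subsets of size at least $a$ of an
$n$-element set, some set of at most $(n/a)\log q+1$ elements meets them
all.}
\end{equation}

Norin and Postle~\cite{NP23} proved that a $K_t$-minor-free bipartite
graph with classes $Z$ and $B$ has at most
$Ct\sqrt{|Z||B|\log t}+(t-2)(|Z|+|B|)$ edges, where $C$ is an absolute
constant. This has the following immediate consequence.

\begin{lem}\label{lem:np}
If $G$ has no $K_t$-minor and $Z\subseteq V(G)$, then $O(|Z|\log t)$
vertices outside $Z$ have at least $2t$ neighbors in $Z$.
\end{lem}

Alon, Seymour and Thomas~\cite{AST90} showed that an $n$-vertex graph
with no $K_t$-minor has a separation of order at most $t^{3/2}\sqrt n$
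whose sides have size at most $2n/3$. When the degrees are large, we can
find small separators in much smaller graphs. The proof follows the
scheme of~\cite{AST90,PRS94}, using branch sets with large neighborhoods
as in~\cite{KN21}.

\begin{lem}\label{lem:sep}
Let $G$ be an $n$-vertex graph with no $K_t$-minor, in which at least
$n/2$ vertices have degree at least $100t$. If $0<\phi\le1/\log\log t$
and $n\ge\phi^{-50}t\log t$, then $G$ has a separation of order at most
$\phi n$ whose sides have size at least $n/10^4$.
\end{lem}

\begin{proof}
Suppose not. By~\cite{AST90} we have $n<t^3\phi^{-2}$, and hence
$\phi^{-48}<t^3$. Write $n=xt\log t$, so that
$\phi^{-50}\le x\le t^{2.2}$, and put
\[
y=x^{1/5}\le t,\qquad \tau=\lceil n/y\rceil,\qquad
\rho=\lceil5\phi^{-1}\log(n/t)\rceil=O(x^{1/25}).
\]
Let $d=100t$, and let $Y$ be a set of $\lceil n/2\rceil$ vertices of
degree at least $d$. Each vertex of $Y$ \emph{picks} $d$ of its
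neighbors. The \emph{weight} $w(u)$ of a vertex $u$ is the number of
vertices that pick it. The total weight is at most $0.51dn$, so the set
$L$ of vertices of weight more than $2d/\phi$ has size at most
$0.26\phi n$.

We construct disjoint connected sets $W_1,\ldots,W_{2t}$, of total size
at most $\phi^3n$ and total weight at most $dn/20$. Each $W_i$ has a
\emph{territory} $T_i$, which is a set of $\tau$ vertices having a
neighbor in $W_i$.

We also maintain a separation with separator $S$ and sides $X,U$,
starting with $S=L$ and $X=\emptyset$. Once $W_i$ is built, $W_i\cap U$
is moved to $S$. Initially and after each such move, we repeat the
following as long as possible: if some $A\subseteq U$ satisfies
$0<|A|\le|U|/2$ and $|N(A)\cap U|\le\phi|A|/4$, we move $A$ to $X$ and
$N(A)\cap U$ to $S$. At all times
$|S|\le|L|+\phi^3n+\phi|X|/4\le\phi n$. If $|X|$ ever reached $n/10^4$,
then at the first such moment we would have $|U|\ge n/3$, contrary to our
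assumption. So $|U|\ge n-2n/10^4$ throughout. When no set $A$ remains,
the ball of radius $\rho$ in $G[U]$ around any $t$ vertices contains more
than half of $U$. Hence any two subsets of $U$ of size at least $t$ are
at distance at most $2\rho$ in $G[U]$.

We now construct $W_i$. Call a vertex \emph{full} if it lies in at least
$40t/y$ earlier territories. At most $n/19$ vertices are full. Start with
$T_i=\emptyset$. While $|T_i|<\tau$, consider the set $Y'$ of vertices of
$(Y\cap U)\setminus T_i$ that are not full. We have $|Y'|\ge0.4n$, so at
least $0.35dn$ picks go from $Y'$ to vertices outside
$W_1\cup\dots\cup W_{i-1}$. Since $\sum_u(t+w(u)/2)<0.35dn$, one of these
vertices $u$ is picked by at least $t+w(u)/2$ vertices of $Y'$. We call
$u$ a \emph{dominator} and add those vertices to $T_i$, stopping if
$|T_i|$ reaches $\tau$. This produces at most $\tau/t+1$ dominators, of
total weight at most $2\tau+n\le2n$, each with at least $t$ neighbors
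in~$U$.

Let $h$ be the first dominator, and let $U'$ be the set of vertices at
distance at most $2\rho$ from $N(h)\cap U$ in $G[U]$. Then
$|U\setminus U'|<t$, so each dominator has a neighbor in $U'$. Say that
an index $j$ is \emph{alive} if $|T_j\cap U|\ge\tau/2$. In this case
$|T_j\cap U'|\ge n/(3y)$. By~\eqref{eq:hit}, some $O(y\log t)$ vertices
of $U'$ meet $T_j$ for all alive $j<i$. Let $W_i$ consist of the
dominators, together with shortest paths in $G[U]$ from $N(h)\cap U$ to
these vertices and to a neighbor in $U'$ of each dominator. Then $W_i$ is
connected, disjoint from the earlier sets, and adjacent to $W_j$ for all
alive $j<i$.

We have $|W_i|=O(\rho x^{4/5}\log t)$, so the total size is
$O(x^{-4/25}n)=O(\phi^8n)$, which is at most $\phi^3n$. The paths avoid
$L$, so the total weight is at most $4tn+2d\phi^2n\le dn/20$, as
required.

Each vertex lies in at most $41t/y$ territories. So at the end, at most
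$(2n/10^4)(41t/y)/(\tau/2)<t$ indices are not alive. Since $U$ only
shrinks, the other sets $W_j$ are pairwise adjacent. They form a
$K_t$-minor, a contradiction.
\end{proof}

We apply this lemma to extremal sets, in the spirit of the expanders of
Koml\'os and Szemer\'edi~\cite{KS96}. Given a function $g$, a set $Y$ of
vertices is \emph{$g$-minimal} if it is inclusion-minimal subject to
$|Y|\ge t$ and $|N(Y)|\le g(|Y|)$.

\begin{lem}\label{lem:min}
Let $g(y)=\alpha+\beta y+\theta y^{0.99}$, with $\alpha,\beta\ge0$ and
$\theta>0$. Let $Y$ be a $g$-minimal set of $n$ vertices of degree at
least $100t$ in a $K_t$-minor-free graph $G$, and suppose that
$g(n)\le n/\log\log t$. Then $n\le\psi^{-51}t\log t$, where
$\psi=\theta n^{-0.01}$.
\end{lem}

\begin{proof}
Note that $\beta$ and $\psi$ are at most $1/\log\log t$. Let
$\phi=c\psi$, for a small absolute constant $c$. If the conclusion fails,
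Lemma~\ref{lem:sep} applies to $G[N[Y]]$ and gives a separation of order
at most $2\phi n$. Let $Y_1,Y_2$ be the intersections of $Y$ with its
sides, and let $n_i=|Y_i|$. Then $n_i\ge n/10^5\ge t$ and
$n_1+n_2\ge(1-2\phi)n$. Therefore
$n_1^{0.99}+n_2^{0.99}\ge(1+c_0)n^{0.99}$ for an absolute constant
$c_0>0$. Taking $c=c_0/6$, we get
\[
g(n_1)+g(n_2)\ge g(n)-2\phi n+c_0\psi n=g(n)+4\phi n
\ge|N(Y_1)|+|N(Y_2)|.
\]
So $Y_1$ or $Y_2$ contradicts the minimality of $Y$.
\end{proof}

A nonempty set $Y$ is \emph{$r$-isolated} if $|N(Y)|\le|Y|/r$.

\begin{cor}\label{cor:iso}
Let $r\ge\log t$. In a graph with no $K_t$-minor, every $2r$-isolated set
of vertices of degree at least $100t$ contains an $r$-isolated set of
size at most $tr^{110}$.
\end{cor}

\begin{proof}
Let $g(y)=(y+t^{0.01}y^{0.99})/(2r)$, so that $y/(2r)\le g(y)\le y/r$ for
$y\ge t$. The degree condition forces the given set to have at least $t$
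vertices, so it contains a $g$-minimal set $Y$, which is $r$-isolated.
With $z=|Y|/t$, Lemma~\ref{lem:min} gives
$z\le(2r)^{51}z^{0.51}\log t$. Hence $z\le r^{110}$.
\end{proof}

\section{Sets of size $O(t\log t)$}\label{sec:block}

Lemma~\ref{lem:min} yields Theorem~\ref{thm:block} up to a power of
$\mu$. To remove this factor we build connected sets with very large
neighborhoods. Each consists of a tiny backbone and many legs of length
two. A backbone is allowed to run through the legs of other sets, which
are then discarded.

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Assume that $\lambda\ge30000$. Let $g(y)=M+M(y/(t\log t))^{0.99}$, let
$Y\subseteq Y_0$ be $g$-minimal, and write $n=|Y|=xt\log t$. It suffices
to bound $x$ by an absolute constant, so assume that $x\ge1$. Then
$|N(Y)|\le g(n)\le2n/\mu$. Lemma~\ref{lem:min}, with
$\psi=x^{-0.01}/\mu$, gives $x\le\mu^{105}$. Hence $\nu=n/M=x\mu$ is at
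most $\log^{0.02}t$. From now on we assume that $V(G)=N[Y]$, so that $G$
has at most $2n$ vertices. We use two properties of $Y$.
\begin{enumerate}
\item[(a)] Every set of $t$ vertices of $Y$ has more than $M$ neighbors.
\item[(b)] If $|P|\le M/10$ and $B\subseteq Y\setminus P$ has size at
least $t$, then all but at most $t$ vertices of $Y\setminus P$ are at
distance at most $11\nu$ from $B$ in $G-P$.
\end{enumerate}

Property (a) follows from minimality. For (b), one of the first
$\lceil10\nu\rceil$ distance layers around $B$ in $G-P$ has size at most
$M/5$. Together with $P$ it forms a separator of size $s\le0.3M$. If (b)
fails, the two sides contain $n_1,n_2\ge t$ vertices of $Y$, where
$n_1+n_2\ge n-s$. By minimality, $g(n_1)+g(n_2)<g(n)+2s$. On the other
hand, $g-M$ is concave and increasing, vanishes at $0$, and is at most
$n$ at $n$. This gives $g(n_1)+g(n_2)\ge g(n)+M-s$, so $M<3s$, a
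contradiction.

\smallskip

Independently for each vertex, give it each color $i\in\{1,\ldots,4t\}$
with probability $1/(4000t)$, and leave it uncolored with the remaining
probability $0.999$. A vertex of $Y$ has no neighbor of color $i$ with
probability less than $10^{-3}$. By Markov's inequality, we can fix an
outcome in which the set $D$ of colored vertices has size at most
$n/100$, and for at least $3.96tn$ pairs $(v,i)$ the vertex $v\in Y$ has
a neighbor of color $i$. For each such pair, put $v$ in the
\emph{territory} $T_b$ of one neighbor $b$ of color $i$. Territories of
vertices of the same color are disjoint. Call $b\in D$ \emph{heavy} if
$|T_b|>t\sqrt{\log t}$. At most $4n/\sqrt{\log t}$ vertices are heavy.

We treat the colors in turn. For color $i$ we choose a connected
\emph{backbone} $W_i$ of size at most $\log^{0.1}t$, and for some
vertices $b$ of color $i$, a \emph{connector} $a_b\in T_b$ with a
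neighbor in $W_i$. At any time, let $P$ consist of all the heavy
vertices, the connectors chosen so far for heavy vertices, and the
backbones chosen so far. Let $Q$ consist of $D$ and all the connectors
chosen so far. Then $|P|\le M/10$ and $|Q|\le n/50$.

To treat color $i$, choose a vertex $h$ of color $i$ that lies in no
earlier backbone and satisfies $|T_h\setminus P|\ge t$. If there is none,
we skip this color. A vertex of $Y\setminus(P\cup Q)$ is \emph{available}
if it is at distance at most $11\nu$ from $T_h\setminus P$ in $G-P$. By
(b), at most $n/40$ vertices of $Y$ are unavailable. Consider the
vertices $b$ of color $i$ such that $T_b$ contains at least $t$ available
vertices. There are at most $n/t$ of them. For each one, by (a), at least
$0.9M$ vertices outside $P$ have an available neighbor in $T_b$.
By~\eqref{eq:hit}, there is a set of $O(\nu\log\log t)$ such vertices,
called \emph{centers}, such that each of these $b$ has an available
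vertex $a_b\in T_b$ adjacent to a center. Let $W_i$ consist of $h$ and
shortest paths in $G-P$ from $T_h\setminus P$ to the centers. It has size
$O(\nu^2\log\log t)$, as required.

By construction, the backbones are pairwise disjoint, and the connectors
are distinct and lie outside $D$. Call $b\in D$ \emph{spoiled} if $b$ or
its connector lies in the backbone of another color. No heavy vertex is
spoiled, by the definition of $P$, and each vertex of a backbone spoils
at most one vertex. So the territories of the spoiled vertices have total
size at most $4t^2\log^{0.6}t=o(tn)$. Now consider the unspoiled vertices
$b$ without a connector. Each has fewer than $t$ available vertices in
$T_b$ or, if its color was skipped, fewer than $t$ vertices in
$T_b\setminus P$. So their territories have total size at most
$t|D|+4t\cdot n/40\le0.11tn$.

Let $C_i$ consist of $W_i$ and the vertices $b,a_b$, for all unspoiled
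$b$ of color $i$ that have a connector. The nonempty sets $C_i$ are
disjoint and connected, and their union has size at most $n/40$. By the
estimates above, there are at least $3.7tn$ pairs $(v,i)$ such that
$v\in Y$ lies outside this union and has a neighbor in $C_i$. Hence at
least $n/2$ such vertices $v$ have neighbors in at least $2t$ of the sets
$C_i$. Contracting these sets and applying Lemma~\ref{lem:np}, we obtain
$n=O(t\log t)$.
\end{proof}

\section{Sets with $O(t)$ neighbors}\label{sec:cluster}

We now prove Theorem~\ref{thm:cluster}. Assuming that it fails, we
assemble a $K_t$-minor recursively from smaller clique minors, as
in~\cite{NPS23,DP25}. The levels of the recursion are kept apart by
assigning them disjoint random sets of vertices. We use three known
results.
\begin{itemize}
\item A graph of average degree at least $4a$ has an $a$-connected
subgraph~\cite{Mad72}.
\item A $22a$-connected graph is \emph{$a$-linked}: any $a$ disjoint
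pairs of vertices can be joined by disjoint paths~\cite{BT96}.
\item There is $C$ such that for every integer $a\ge t$, a
$K_t$-minor-free graph of average degree at least $2Ca$ has an
$a$-connected subgraph with at most $C^2t\log^3t$ vertices~\cite{DP25}.
\end{itemize}

We may assume that $\eps\le1/2$. Fix an integer $s\ge8$ with
$s^\eps\ge113$, and an integer $\lambda$ that is large enough in terms of
$s$. Put
\[
m=2s,\qquad \ell=10^4st,\qquad k=\lambda t,\qquad
R=\exp(\log^\eps t)\le t^{0.01}.
\]
Throughout this section $G$ has no $K_t$-minor, and implicit constants
may depend on $\eps$.

A nonempty set $Y\subseteq V(G)$ is \emph{solid} if $|N(X)|\ge k$ for
every nonempty $X\subseteq Y$. For $I\subseteq Y$, let $G_I$ be the graph
formed by the edges of $G[Y]$ with at least one end in $I$. A nonempty
set $I\subseteq Y$ is a \emph{cell} of $Y$ if, in $G_I$, each vertex of
$I$ has degree at least $\ell$, and no two vertices of $I$ are separated
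by fewer than $\ell$ other vertices.

\begin{lem}\label{lem:cells}
Let $Y$ be solid and let $Z=N(Y)$. Then all but $O(|Z|\log^8t)$ vertices
of $Y$ can be covered by $O(|Z|t^{-1}\log^8t)$ pairwise disjoint and
non-adjacent cells of $Y$.
\end{lem}

\begin{proof}
Let $B$ be the set of vertices of $Y$ with at least $2t$ neighbors in
$Z$. By Lemma~\ref{lem:np}, $|B|=O(|Z|\log t)$, so we may assume that
$B\ne Y$. Write $\partial I=N(I)\cap Y$. Start with the single set
$Y\setminus B$. As long as two vertices of a current set $I$ lie on
different sides of a separation of $G_I$ of order less than $\ell$,
replace $I$ by its intersections with the two sides. Each step uncovers
fewer than $\ell$ vertices and increases $\sum_I|\partial I|$ by less
than $2\ell$. We end with $q$ disjoint and non-adjacent cells. They cover
all but $|B|+\ell q$ vertices of $Y$, and
$\sum_I|\partial I|\le|B|+2\ell q$. It remains to bound $q$. We may
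assume that $q>|B|/\ell$, so that at least $q/2$ cells satisfy
$|\partial I|\le6\ell$.

Let $I$ be such a cell. The graph $G[I]$ has minimum degree at least
$k-2t-6\ell\ge k/2$, so it has a $10\ell$-connected subgraph $H$ with
$O(t\log^3t)$ vertices. Since $Y$ is solid, Menger's theorem gives
$7\ell$ disjoint paths from $H$ to $N(I)$, each meeting $H$ only in its
first vertex and contained in $I$ apart from its last vertex. At least
$\ell$ of them end in $Z$. Keep $2t$ of those, and let $T$ be the set of
their first vertices.

If at most $t$ vertices are deleted from $H-T$, the remaining graph is
$9\ell$-connected. Hence it has diameter $O(\log^3t)$, and it contains at
least $9\ell$ neighbors of each vertex of $T$. By~\eqref{eq:hit}, it
contains a connected set of size $O(\log^7t)$ adjacent to every vertex of
$T$. So we can greedily find $\Omega(t/\log^7t)$ disjoint such sets in
$H-T$. Contract each of them to a vertex, and contract each kept path
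onto its end in $Z$. Doing this in all these cells produces a minor in
which $\Omega(qt/\log^7t)$ vertices outside $Z$ have $2t$ neighbors in
$Z$. Lemma~\ref{lem:np} now gives $q=O(|Z|t^{-1}\log^8t)$.
\end{proof}

Cells remain well connected after sampling. For highly connected graphs,
a stronger result is due to Censor-Hillel, Ghaffari, Giakkoupis, Haeupler
and Kuhn~\cite{CGGHK17}. We need a version that allows vertices of low
degree outside $I$.

\begin{lem}\label{lem:sample}
Let $I$ be a cell of a set $Y$ with $|Y|\le tR$. Let $V'$ contain each
vertex independently with probability $p\ge1/\log t$. With probability at
least $1-e^{-\sqrt t}$, no two vertices of $I\cap V'$ are separated by
fewer than $p^3\ell/4$ other vertices in the subgraph of $G_I$ induced by
$V'$.
\end{lem}

\begin{proof}
We work in $G_I$, and say that a vertex \emph{sees} a set if it has a
neighbor in it. Consider a pair $(D_1,D_2)$ of sets of size at most
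$t^{0.1}$, such that every vertex of $I$ sees $D_1$ or $D_2$, and there
are distinct non-adjacent vertices $v_1\in D_1\cap I$ and
$v_2\in D_2\cap I$. There are $\ell$ internally disjoint paths from $v_1$
to $v_2$. In the interior of each, take a minimal subpath from a vertex
seeing $D_1$ to a vertex seeing $D_2$. Its internal vertices lie outside
$I$, and $G_I$ has no edge between two vertices outside $I$. So this
subpath has at most three vertices.

There are at most $\exp(t^{0.2})$ pairs $(D_1,D_2)$. By the Chernoff
bound, with probability at least $1-e^{-\sqrt t}$, for each pair at least
$p^3\ell/2$ of its $\ell$ subpaths lie in $V'$, and each vertex of $I$
has at least $p\ell/2$ neighbors in $V'$. Assume that this holds.

Suppose that $v_1,v_2\in I\cap V'$ lie on different sides of a separation
of the sampled graph, with a separator $S$ of size less than $p^3\ell/4$.
By~\eqref{eq:hit}, some set $D\subseteq V'\setminus S$ of size at most
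$t^{0.1}-1$ is seen by every vertex of $I$. Let $D_i$ consist of $v_i$
and the vertices of $D$ on its side. One of the subpaths for $(D_1,D_2)$
lies in $V'\setminus S$. It joins the two sides, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Let $J$ be the least integer with $s^J\ge\sqrt{\log t}$. For
$0\le j\le J$ put
\[
t_j=2s^j\lceil t/s^J\rceil\qquad\text{and}\qquad
r_j=(\log t)^{10\cdot113^j}.
\]
Since $113^J\le113\log^{\eps/2}t$, we have $r_J^{110}\le R$. Partition
$V(G)$ at random into $V_0,\ldots,V_J$. Independently, each vertex goes
to $V_j$ with probability $p_j=2^{j-J-2}$ for $j\ge1$, and to $V_0$ with
the remaining probability, which is at least $1/2$. For $j\ge1$ we have
$p_j\ge1/\log t$ and $t_j\le4t\cdot8^{j-J}=256p_j^3t$. Therefore
\begin{equation}\label{eq:cap}
2mt_j\le p_j^3\ell/4.
\end{equation}
We write $\delta(A)$ for the minimum degree of $G[A]$, where $A$ is
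understood to be nonempty.

\begin{claim}
Let $0\le j\le J$, and let $Y$ be a solid $r_j$-isolated set with
$|Y|\le tR$. There is a set $A\subseteq Y$ with
$\delta(A)\ge k/4-jt/\log t$ that has the following property. For each
$A'\subseteq A$ with $\delta(A')\ge k/5$, with probability at least
$1-m^{2j}e^{-\sqrt t}$, there is a $K_{t_j}$-minor whose branch sets lie
in $Y\cap(V_0\cup\dots\cup V_j)$ and all meet $A'$.
\end{claim}

Note that $k/4-Jt/\log t\ge k/5$, and that the set $A$ does not depend on
the random partition. We prove the claim by induction on $j$. Write
$Z=N(Y)$.

For $j=0$, Lemma~\ref{lem:np} shows that $o(|Y|)$ vertices of $Y$ have at
least $2t$ neighbors in $Z$. So $G[Y]$ has average degree at least $k/2$,
and some $A\subseteq Y$ satisfies $\delta(A)\ge k/4$. Given $A'$, we have
$\delta(A'\cap V_0)\ge k/20$ with probability at least $1-e^{-\sqrt t}$.
Since $t_0\sqrt{\log t_0}\le4t$ and $\lambda$ is large, $G[A'\cap V_0]$
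then has a $K_{t_0}$-minor by~\cite{Kos84,Tho84}.

Now assume the claim for some $j<J$, and let $Y$ be a solid
$r_{j+1}$-isolated set with $|Y|\le tR$. Take a maximal family
$Y_1,\ldots,Y_q$ of disjoint $r_j$-isolated subsets of $Y$, each of size
at most $tr_j^{110}$. Their union has size at least $|Y|/(8r_j)$, since
otherwise the rest of $Y$ is $2r_j$-isolated and Corollary~\ref{cor:iso}
extends the family. Hence
\[
q\ge\frac{|Y|}{8tr_j^{111}}\ge\frac{r_j^2|Z|}{8t}
\ge\frac{|Z|\log^{10}t}{t}.
\]
Each $Y_i$ is solid, so the induction hypothesis gives a set
$A_i\subseteq Y_i$.

Apply Lemma~\ref{lem:cells} to $Y$. There are $o(q)$ cells, and only
$o(q)$ of the sets $A_i$ have more than $t/\log t$ vertices outside the
cells. So some cell $I$ meets $\binom m2$ of the other sets, say $A_i$
for $1\le i\le\binom m2$. Put $A_i'=A_i\cap I$. As distinct cells are
non-adjacent, $\delta(A_i')\ge k/4-(j+1)t/\log t$. We show that $A=A_1'$
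has the required property.

Fix $A'\subseteq A$ with $\delta(A')\ge k/5$, and write $p=p_{j+1}$ and
$V'=V_{j+1}$. The following all hold, except with probability at most
$\big(\binom m2m^{2j}+2\big)e^{-\sqrt t}\le m^{2j+2}e^{-\sqrt t}$.
\begin{enumerate}
\item For each $i\le\binom m2$, there is a $K_{t_j}$-minor whose branch
sets lie in $Y_i\cap(V_0\cup\dots\cup V_j)$ and all meet $A_i'$.
\item For each set $B$ among $A'$ and the $A_i'$, every vertex of $B$ has
at least $pk/10$ neighbors in $B\cap V'$.
\item The conclusion of Lemma~\ref{lem:sample} holds for $I$ and $V'$.
\end{enumerate}

Split $t_{j+1}=mt_j/2$ labels into $m$ groups of size $t_j/2$. Assign to
each pair of groups one of the minors in (1), and label its branch sets
bijectively by the labels of these two groups. Then any two labels appear
in a common minor, and each label appears on $m-1$ branch sets.

Consider a label, with branch sets $B_1,\ldots,B_{m-1}$. Choose a vertex
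$y_0\in A'\cap V'$, and two neighbors $x_a,y_a\in I\cap V'$ of each
$B_a$. By (2) and~\eqref{eq:cap}, all these \emph{terminals}, over all
the labels, can be taken distinct, and there are at most $p^3\ell/4$ of
them. By (2) again, $G[A'\cap V']$ has a $\lfloor pk/40\rfloor$-connected
subgraph $H$. By~\eqref{eq:cap}, $H$ is $mt_{j+1}$-linked. By (3) and
Menger's theorem, $G[Y\cap V']$ contains disjoint paths from all the
terminals to $H$, each meeting $H$ only in its last vertex. Linking their
ends inside $H$, we obtain disjoint paths in $G[Y\cap V']$ that join
$y_{a-1}$ to $x_a$, for every label and all $1\le a\le m-1$.

These paths avoid the minors in (1), since $V'$ is disjoint from
$V_0,\ldots,V_j$. For each label, its paths and its branch sets form a
connected set that meets $A'$. These sets are disjoint and pairwise
adjacent, which proves the claim.

\smallskip

Finally, suppose that the theorem fails for $G$ and $Z_0$. Then
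$V(G)\setminus Z_0$ is $2r_J$-isolated, and its vertices have degree at
least $k$. By Corollary~\ref{cor:iso}, it contains an $r_J$-isolated set
$Y$ of size at most $tR$. Since the theorem fails, $Y$ is solid. As
$m^{2J}e^{-\sqrt t}<1$, the claim with $j=J$ and $A'=A$ yields a
$K_{t_J}$-minor. But $t_J\ge t$, a contradiction.
\end{proof}

\section{Random posets}\label{sec:lower}

Let $\cP(n,p)$ be the random poset with $n$ minimal and $n$ maximal
elements, in which each of the $n^2$ possible relations is present
independently with probability $p$. Erd\H{o}s, Kierstead and
Trotter~\cite{EKT91} proved a lower bound on its dimension for a wide
range of $p$. We need the case $p=1/\log n$: there is $c>0$ such that
$\dim\cP(n,1/\log n)\ge cn$ with probability tending to $1$.

These are the posets behind the earlier lower bound~\cite{Esp16}, where
their clique minors were bounded in terms of the number of edges. A
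direct estimate gains a factor $\sqrt{\log t}$.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main}
and~\ref{thm:dim}]
Let $n=\lfloor t\log t/20\rfloor$ and $p=1/\log n$, and let $G$ be the
comparability graph of $\cP(n,p)$. If $G$ has a $K_t$-minor, then at
least $t/2$ of the branch sets have size at most $4n/t\le(\log n)/5$. Fix
$\lceil t/2\rceil$ disjoint sets of at most this size. Two of them are
non-adjacent with probability at least
$(1-p)^{(\log n)^2/25}\ge n^{-1/2}$, and these events are independent. So
the sets are pairwise adjacent with probability at most
$\exp(-n^{-1/2}t^2/9)$. There are at most $(t+1)^{2n}$ choices for the
sets, so with probability tending to $1$ the graph $G$ has no
$K_t$-minor. Hence there is an outcome with no $K_t$-minor for which
$2\,\bo(G)\ge\dim\cP(n,p)\ge cn$.
\end{proof}

Theorem~\ref{thm:cluster} controls the number of neighbors of a set, and
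Theorem~\ref{thm:block} controls its size. We do not know whether both
can be achieved at once.

\begin{qn}
Is there a constant $\lambda$ such that every $\lambda t$-connected graph
with no $K_t$-minor has $O(t\log t)$ vertices?
\end{qn}

Our lower bound does not apply to representations by circular-arc graphs.

\begin{qn}
Is every graph with no $K_t$-minor an intersection of $o(t\log t)$
circular-arc graphs?
\end{qn}

\end{document}
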